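\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\av}{\overline}

\title[Chern's conjecture under a Ricci bound]{Chern's conjecture and the second gap under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed minimal hypersurface of the unit sphere $\mathbb S^{n+1}$, $n\ge4$, with constant scalar curvature and $\Ric\ge n-4$. We prove that $M$ is isoparametric when $n=4,5,6$. In every dimension we prove the sharp second gap: if the squared norm $S$ of the second fundamental form exceeds $n$, then $S\ge 2n$, with equality only for Cartan's hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

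Let $X:M\to\mathbb S^{n+1}$ be a closed connected minimal hypersurface immersed in the unit sphere. Write $h$ for its second fundamental form, $\lambda_1,\dots,\lambda_n$ for its principal curvatures, and put
$$
S=\sum_i\lambda_i^2,\qquad f_3=\sum_i\lambda_i^3,\qquad f_4=\sum_i\lambda_i^4 .
$$
The Ricci tensor has eigenvalues $n-1-\lambda_i^2$, so the scalar curvature is constant exactly when $S$ is. The refined form of Chern's conjecture predicts that $M$ is then isoparametric. In particular, a constant $S$ should never lie in $(n,2n)$. This is the second gap problem.

The first gap is due to Simons \cite{S}: a constant $S\le n$ equals $0$ or $n$. Chern, do Carmo and Kobayashi \cite{CDK} and Lawson \cite{L} showed that $S=n$ characterizes the Clifford hypersurfaces
$$
C_k=\mathbb S^k\bigl(\sqrt{k/n}\bigr)\times\mathbb S^{n-k}\bigl(\sqrt{(n-k)/n}\bigr).
$$
The value $2n$ is taken by the minimal isoparametric hypersurfaces of Cartan \cite{Ca}. They exist for $n=3,6,12,24$ and have principal curvatures $\sqrt3,0,-\sqrt3$.

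For $n=3$, Peng and Terng \cite{PT} solved the second gap problem and Chang \cite{Ch} proved the refined conjecture. For $n\ge4$ and constant $S>n$, the bound $S>n+\frac1{12n}$ of \cite{PT} was raised to $\frac43n$ by Yang and Cheng \cite{YC} and to $\frac{10}7n$ by Suh and Yang \cite{SY}. More recently, Chen \cite{C} reached $\frac{85}{59}n$, Cheng, Li, Wei and Yin \cite{CLWY} reached $\frac32n$, and Li, Xu, Xu and Zhao \cite{LXXZ} reached $\frac85n$.

Sharp results for $n\ge4$ are known when a further curvature function is constant. If $f_3$ is constant, Guan \cite{G} and Ge, Tan, Yan and Zhang \cite{GTYZ} obtained $S\ge2n$. For $n=4$, the hypersurface is isoparametric if $f_3$ is constant, by He, Xu and Zhao \cite{HXZ}, or if the Gauss--Kronecker curvature is constant \cite{DK,GLLY}.

Here we replace the additional equation by an inequality,
\begin{equation}\label{ric}
\Ric\ge n-4,\qquad\text{that is,}\qquad \lambda_i^2\le3\quad(1\le i\le n).
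\end{equation}
This is two units weaker than the bound $\Ric\ge n-2$ in Ejiri's pinching theorem \cite{E}, which does not require constant scalar curvature. The constant $n-4$ is exactly the least Ricci curvature of Cartan's hypersurfaces.

\begin{theorem}\label{A}
Let $M$ be a closed connected minimal hypersurface in $\mathbb S^{n+1}$, $n\in\{4,5,6\}$, with constant scalar curvature and $\Ric\ge n-4$. Then $X(M)$ is congruent to one of the following:

$(1)$ the equator $\mathbb S^n$,

$(2)$ a Clifford hypersurface $C_k$ with $\frac n4\le k\le\frac{3n}4$,

$(3)$ Cartan's minimal hypersurface in $\mathbb S^7$, with $n=6$.
\end{theorem}

In particular, the refined Chern conjecture holds in $\mathbb S^5$ for hypersurfaces of nonnegative Ricci curvature.

\begin{theorem}\label{B}
Let $M$ be a closed connected minimal hypersurface in $\mathbb S^{n+1}$, $n\ge4$, with constant $S>n$ and $\Ric\ge n-4$. Then $S\ge2n$. Equality holds if and only if $n\in\{6,12,24\}$ and $X(M)$ is congruent to Cartan's minimal hypersurface.
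\end{theorem}

Neither theorem assumes that $M$ is embedded. We do not remove the hypothesis \eqref{ric}, so the unrestricted second gap problem is not settled here. For $n\ge7$ we also do not treat the range $S>2n$.

\section{Preliminaries}

Throughout, $S$ is a constant greater than $n$. After passing to a double cover, we may assume that $M$ has a global unit normal. Let $h_{ijk}$ and $h_{ijkl}$ be the components of $\nabla h$ and $\nabla^2h$. By the Codazzi equation, both are symmetric in their first three indices. At the point under consideration we use an orthonormal frame with $h_{ij}=\lambda_i\delta_{ij}$.

Simons' identity gives
\begin{equation}\label{simons}
\Delta h=(n-S)h,\qquad N:=\sum_{i,j,k}h_{ijk}^2=S(S-n).
\end{equation}
We put
$$
Q_i=\sum_{j,k}h_{ijk}^2,\qquad A=\sum_i\lambda_i^2Q_i,\qquad C=\sum_i\lambda_iQ_i,
$$
$$
B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2,\qquad
\Sigma=\sum_{i,j,k}(\lambda_i+\lambda_j+\lambda_k)^2h_{ijk}^2=3(A+2B).
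$$
The identity of Peng and Terng \cite{PT} for constant $S$ reads
\begin{equation}\label{pt}
\sum_{i,j,k,l}h_{ijkl}^2=(S-2n-3)N+3(A-2B).
\end{equation}

Differentiating $\tr h=0$ and $|h|^2=S$ once and twice, we have
\begin{equation}\label{traces}
\sum_ih_{iik}=\sum_i\lambda_ih_{iik}=0,\qquad
\sum_kh_{kkii}=0,\qquad \sum_k\lambda_kh_{kkii}=-Q_i.
\end{equation}
The Ricci identity and the Gauss equation give
\begin{equation}\label{comm}
h_{iikk}-h_{kkii}=(\lambda_i-\lambda_k)(1+\lambda_i\lambda_k).
\end{equation}
They also show that $h_{ijkl}$ is symmetric in all four indices unless these form two different pairs. Define
$$
\omega_i=\lambda_i^2-\frac{f_3}S\lambda_i-1,\qquad
\Phi=S\sum_i\omega_i^2=Sf_4-f_3^2-2S^2+nS .
$$
Then $\Phi=\sum_{i<k}(\lambda_i-\lambda_k)^2(1+\lambda_i\lambda_k)^2$, and \eqref{traces}, \eqref{comm} imply
\begin{equation}\label{Ph}
\sum_k\lambda_kh_{iikk}=-Q_i+S\omega_i .
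\end{equation}

Let $u$ be the full symmetrization of $\nabla^2h$, so that $u_{iikk}=\frac12(h_{iikk}+h_{kkii})$. From the formulas above,
\begin{equation}\label{unorm}
\sum_{i,j,k,l}h_{ijkl}^2=|u|^2+\frac32\Phi,
\end{equation}
\begin{equation}\label{utr}
\sum_ku_{iikk}=\frac{n-S}2\lambda_i,\qquad
\sum_k\lambda_ku_{iikk}=-Q_i+\frac S2\omega_i .
\end{equation}

A bar will denote the mean value over $M$. The next formulas come from the integral identities used in \cite{PT,PT2,YC}. We include their derivation.

\begin{lemma}\label{means}
The following identities hold:
\begin{align}
5\av A&=(3S-2n)\av{f_4}-\av{f_3^2}-S^2,\label{mA}\\
5\av\Sigma&=3\bigl[(S-4n)\av{f_4}+3\av{f_3^2}+3S^2\bigr],\label{mS}\\
6\av{f_3C}&=3(S-n)\av{f_3^2}-\av{|\nabla f_3|^2},\label{mC}\\
\av{|u|^2}&=(S-2n)N+\tfrac32\av\Phi.\label{mu}
\end{align}
\end{lemma}

\begin{proof}
The product rule gives
$$
\nabla_k\nabla_kf_3=3\sum_i\lambda_i^2h_{iikk}+6\sum_{i,j}\lambda_ih_{ijk}^2 ,
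$$
and a similar formula for $f_4$. Using \eqref{simons}, \eqref{Ph} and $\operatorname{div}h=0$, we obtain
\begin{align*}
\tfrac13\Delta f_3&=(n-S)f_3+2C,\\
\tfrac14\Delta f_4&=(n-S)f_4+2A+B,\\
\tfrac13\operatorname{div}(h\nabla f_3)&=Sf_4-f_3^2-S^2-(A-2B).
\end{align*}
Multiplying the first equation by $f_3$ and integrating proves \eqref{mC}. The other two give
$$
2\av A+\av B=(S-n)\av{f_4},\qquad
\av A-2\av B=S\av{f_4}-\av{f_3^2}-S^2=\av\Phi+N .
$$
Solving for $\av A$ and $\av A+2\av B$ yields \eqref{mA} and \eqref{mS}. Substituting the second relation into \eqref{pt} and \eqref{unorm} yields \eqref{mu}.
\end{proof}

\section{Some estimates}

In this section we assume \eqref{ric}. We use the constants
$$
D=2n-S,\qquad W=3n-S=n+D\ge0,\qquad t=\frac{S-n}S,
$$
and the functions
$$
\delta=\sum_i\lambda_i^2(3-\lambda_i^2)=3S-f_4\ge0,\qquad \varphi=\delta+\frac{f_3^2}S .
$$
Let $b$ and $p$ be the diagonal matrices with entries
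$$
b_i=\omega_i-2=\lambda_i^2-\frac{f_3}S\lambda_i-3,\qquad p_i=-\lambda_ib_i .
$$
They satisfy
\begin{equation}\label{bp}
\tr b=-W,\qquad \langle h,b\rangle=-\tr p=0,\qquad \langle h,p\rangle=\varphi .
\end{equation}

We first bound $|u|^2$ from below. Comparing $u$ with symmetrized products of polynomials in $h$ is a known device; see \cite{CLWY,LXXZ}. The tensor below is chosen so that equality holds on both the Clifford and the Cartan hypersurfaces.

\begin{lemma}\label{test}
At every point of $M$,
$$
|u|^2\ge\frac32\Phi-6nS+18N-6A+\frac6Sf_3C
+\frac6{n+4}\bigl(SD^2+4D\varphi-n|p|^2\bigr).
$$
\end{lemma}

\begin{proof}
For diagonal matrices $a,c$, let $a\odot c$ be the full symmetrization of $a_{ij}c_{kl}$. Then $\langle u,a\odot c\rangle=\sum_{i,k}a_kc_iu_{iikk}$, and
\begin{equation}\label{gram}
\langle a\odot c,a'\odot c'\rangle
=\frac16\Bigl(\langle a,a'\rangle\langle c,c'\rangle+\langle a,c'\rangle\langle c,a'\rangle+4\tr(aca'c')\Bigr).
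\end{equation}
Let $I$ be the identity matrix, and put
$$
e=\frac6{n+4}(Dh+2p),\qquad V=3\,h\odot b+I\odot e .
$$
Note that $\tr e=0$. We compute the right side of $|u|^2\ge2\langle u,V\rangle-|V|^2$.

By \eqref{utr}, \eqref{bp} and \eqref{gram}, the terms not containing $e$ are
\begin{align*}
&6\langle u,h\odot b\rangle-9|h\odot b|^2\\
&\quad=-6\sum_ib_iQ_i+3S\sum_ib_i\omega_i-\frac32S|b|^2-6|p|^2\\
&\quad=-6A+\frac6Sf_3C+18N+\frac32\Phi-6nS-6|p|^2 .
\end{align*}
In the last step we used $2b_i\omega_i-b_i^2=\omega_i^2-4$. The remaining terms are
\begin{align*}
&2\langle u,I\odot e\rangle-6\langle h\odot b,I\odot e\rangle-|I\odot e|^2\\
&\quad=(n-S)\langle h,e\rangle+W\langle h,e\rangle+4\langle p,e\rangle-\frac{n+4}6|e|^2\\
&\quad=\frac6{n+4}|Dh+2p|^2
=\frac6{n+4}\bigl(SD^2+4D\varphi+4|p|^2\bigr).
\end{align*}
Adding the two expressions proves the lemma.
\end{proof}

The Ricci bound allows us to control the sixth order term $|p|^2$ by terms of lower order.

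\begin{lemma}\label{alg}
We have $f_3^2\le W\delta$. Moreover, for every real number $q$,
$$
|p|^2\le(3-2q)\varphi+q^2W .
$$
\end{lemma}

\begin{proof}
Put $w_i=3-\lambda_i^2\ge0$ and $\beta=f_3/S$. Then
$$
\sum_iw_i=W,\qquad \sum_iw_i\lambda_i=-f_3,\qquad \sum_iw_i\lambda_i^2=\delta .
$$
The first assertion follows from the Cauchy--Schwarz inequality. Since $w_i+\lambda_i^2=3$, we have
$$
3(w_i+\beta^2)-(w_i+\beta\lambda_i)^2=w_i(\lambda_i-\beta)^2 .
$$
Multiply by $\lambda_i^2$ and sum over $i$. As $p_i=\lambda_i(w_i+\beta\lambda_i)$, this gives
\begin{align*}
3\varphi-|p|^2&=\sum_iw_i(\lambda_i^2-\beta\lambda_i)^2\\
&\ge\sum_iw_i\bigl(2q(\lambda_i^2-\beta\lambda_i)-q^2\bigr)=2q\varphi-q^2W .\qedhere
\end{align*}
\end{proof}

Next we estimate the term $f_3C$ in two ways. The bound for $|\nabla f_3|^2$ in the proof is a form of an estimate in \cite[Lemma 3.5]{CW}, with the trace-free refinement of \cite{CLWY}.

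\begin{lemma}\label{cross}
The inequality
\begin{equation}\label{xi}
\frac6S\,\av{f_3C}\ge\xi\,\av{f_3^2}-\eta\,\av\Sigma
\end{equation}
holds for constants $\xi,\eta$ in each of the following cases:

{\rm(a)} $\xi=3t$ and $\eta\ge\dfrac34+\dfrac{9n}{2(n+2)S}$;

{\rm(b)} $\eta>0$ and $\xi=-t/\eta$.
\end{lemma}

\begin{proof}
Let $\Theta_{ijk}=(\lambda_i+\lambda_j+\lambda_k)h_{ijk}$, so that $|\Theta|^2=\Sigma$. Put $v=\nabla f_3$, whose components are $v_k=3\sum_i\lambda_i^2h_{iik}$, and let
$$
P_{ijk}=\tfrac13(h_{ij}v_k+h_{jk}v_i+h_{ki}v_j).
$$
By \eqref{traces}, $\Theta$ is trace-free and $\langle\Theta,P\rangle=\frac23|v|^2$. The trace of $P$ is $\frac23hv$. Hence the trace-free part of $P$ has squared norm
$$
\frac13\bigl(S|v|^2+2|hv|^2\bigr)-\frac3{n+2}\cdot\frac49|hv|^2
\le\frac13\Bigl(S+\frac{6n}{n+2}\Bigr)|v|^2 ,
$$
where we used $|hv|^2\le3|v|^2$. The Cauchy--Schwarz inequality now gives
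$$
|\nabla f_3|^2\le\frac34\Bigl(S+\frac{6n}{n+2}\Bigr)\Sigma .
$$
Together with \eqref{mC} and $\Sigma\ge0$, this proves (a).

For (b), note that $3C=\langle\Theta,\nabla h\rangle$ and $N=tS^2$. Therefore
$$
\frac6S|f_3C|\le2|f_3|\sqrt{t\Sigma}\le\frac t\eta f_3^2+\eta\Sigma .\qedhere
$$
\end{proof}

These estimates combine into a single inequality.

\begin{lemma}\label{main}
Let $q$ be a real constant and let $\xi,\eta$ satisfy \eqref{xi}. Define
\begin{align*}
E&=\frac{18n-12nq-24D}{n+4},\\
K_0&=SD\Bigl(n-\frac{42}5-\frac{n-2}{n+4}D+\frac{18}5\eta\Bigr)-\frac{6nq^2W}{n+4},\\
K_1&=\frac65(4n-3D)-E-\frac35\eta(2n+D),\\
K_2&=\frac65+\xi-\frac95\eta-\frac ES .
\end{align*}
Then
\begin{equation}\label{key}
K_0+\min\{K_1,\,K_1+WK_2\}\,\av\delta\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Substituting $f_4=3S-\delta$ into \eqref{mA} and \eqref{mS}, we get
\begin{align}
6\av A&=\frac65\Bigl[8S^2-6nS-(4n-3D)\av\delta-\av{f_3^2}\Bigr],\label{A2}\\
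\av\Sigma&=\frac35\Bigl[(2n+D)\av\delta+3\av{f_3^2}-6SD\Bigr].\label{S2}
\end{align}
Take the mean value in Lemma \ref{test}. By \eqref{mu}, we have $\av{|u|^2}-\frac32\av\Phi=-DN$. Also,
$$
DN-6nS+18N-\frac65(8S^2-6nS)=SD\Bigl(n-D-\frac{42}5\Bigr).
$$
Thus \eqref{A2} and Lemma \ref{alg} give
\begin{align*}
0\ge{}&SD\Bigl(n-\frac{42}5-\frac{n-2}{n+4}D\Bigr)-\frac{6nq^2W}{n+4}\\
&+\frac65(4n-3D)\av\delta+\frac65\av{f_3^2}-E\av\varphi+\frac6S\av{f_3C}.
\end{align*}
Applying \eqref{xi} and \eqref{S2}, we arrive at
$$
K_0+K_1\av\delta+K_2\av{f_3^2}\le0 .
$$
Since $0\le\av{f_3^2}\le W\av\delta$ by Lemma \ref{alg}, this implies \eqref{key}.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

The argument consists of two parts. The first treats $n<S\le2n$ in all dimensions. The second excludes $S>2n$ for $n\le6$. All decimals below are exact.

\medskip
\noindent{\bf Part I}: Claim: if $n\ge4$ and $n<S\le2n$, then $S=2n$ and $\delta\equiv0$.
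\smallskip

We use the theorem of Suh and Yang \cite{SY}: a closed minimal hypersurface in $\mathbb S^{n+1}$ with constant $S>n$ satisfies $S>\frac{10}7n$. Hence $D=xn$ with $0\le x<\frac47$, and
$$
S=(2-x)n,\qquad W=(1+x)n,\qquad t=\frac{1-x}{2-x}.
$$
We choose
$$
q=x,\qquad \xi=3t,\qquad \eta=\frac34+\frac{3.9(1+x)}{n+4}.
$$
Since $(1+x)(2-x)\ge2$ and $7.8(n+2)\ge4.5(n+4)$, these constants satisfy the condition in Lemma \ref{cross}(a). They give $E=18n(1-2x)/(n+4)$.

First consider $K_0$. We have $K_0=SD\,k_0$, where
$$
(n+4)k_0=(n-5.7)(n+4)+14.04(1+x)-n(n-2)x-\frac{6x(1+x)}{2-x}.
$$
Because $\frac{1+x}{2-x}\le1.1$ and $n^2-2n-7.44>0$, it follows that
\begin{align*}
(n+4)k_0&\ge(n-5.7)(n+4)+14.04-(n^2-2n-7.44)x\\
&\ge\tfrac17\bigl(3n^2-3.9n-31.56\bigr)>0 .
\end{align*}
So $K_0\ge0$, with equality only if $D=0$.

Next,
$$
\frac{K_1}n=3.9-4.05x-\frac{22.68-28.98x+2.34x^2}{n+4}.
$$
The numerator of the fraction is positive on $[0,\frac47]$, so the right side is smallest for $n=4$. Thus
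$$
\frac{K_1}n\ge1.065-0.4275x-0.2925x^2>0 .
$$

Finally,
$$
\frac{K_1+WK_2}n=6-2.4x+\frac{3(1-x^2)}{2-x}-\frac{54(1-2x)}{(n+4)(2-x)}-(3+2.4x)\eta .
$$
After inserting $\eta$, this becomes
\begin{align*}
\frac{2-x}n(K_1+WK_2)={}&10.5-12.15x+1.2x^2\\
&-\frac{77.4-77.58x-2.34x^2-9.36x^3}{n+4}.
\end{align*}
Again the numerator is positive on $[0,\frac47]$, so $n=4$ is the worst case. Using $x^3\ge x^2-\frac x4$, we find
\begin{align*}
\frac{8(2-x)}n(K_1+WK_2)&\ge6.6-19.62x+11.94x^2+9.36x^3\\
&\ge6.6-21.96x+21.3x^2>0 ,
\end{align*}
since $21.96^2<4\cdot6.6\cdot21.3$.

Now \eqref{key} forces $K_0=0$ and $\av\delta=0$. Hence $D=0$, and $\delta\equiv0$ because $\delta\ge0$.

\medskip
\noindent{\bf Part II}: Claim: if $n\in\{4,5,6\}$, then $S\le2n$.
\smallskip

Suppose that $S>2n$. Then $D<0$ and $0\le W<n$.

\smallskip
\noindent{\bf Case 1}: $W=0$.

Here $h^2=3I$ on $M$. Differentiating gives $(\lambda_i+\lambda_j)h_{ijk}=0$. Among any three principal curvatures, two are equal and nonzero. By the symmetry of $h_{ijk}$, we get $\nabla h=0$. This contradicts $N=S(S-n)>0$.

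\smallskip
\noindent{\bf Case 2}: $0<W<n$.

We apply Lemma \ref{cross}(b) and Lemma \ref{main} with
$$
q=0,\qquad \eta=\frac W{10},\qquad \xi=-\frac t\eta .
$$
Since $D=W-n$, we have $K_0=SD\,k_0$ with
$$
k_0=\begin{cases}
-\frac{17}5+\frac{11}{100}W,& n=4,\\[2pt]
-\frac{26}{15}+\frac2{75}W,& n=5,\\[2pt]
-\frac1{25}W,& n=6.
\end{cases}
$$
In each case $k_0<0$, and therefore $K_0>0$.

Moreover $E=(24S-30n)/(n+4)>0$ and $t>\frac12$. Hence
$$
K_2<\frac65-\Bigl(\frac95\eta+\frac t\eta\Bigr)<\frac65-2\sqrt{0.9}<0 .
$$
So the minimum in \eqref{key} is $K_1+WK_2$. With $y=n/S=1-t$, it equals
$$
8.4n-10-\frac{72n}{n+4}-2.4W-0.06W(n+4W)+\Bigl(\frac{90n}{n+4}+10\Bigr)y .
$$
From $(3n-W)(n+W)\le4n^2$ we get $y\ge\frac{n+W}{4n}$. Replacing $y$ by this lower bound gives $K_1+WK_2\ge\psi(W)$, where $\psi$ is a concave quadratic polynomial with
$$
\psi(0)=8.4n-7.5-\frac{49.5n}{n+4},\qquad
\psi(n)=6n-5-0.3n^2-\frac{27n}{n+4}.
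$$
For $n=4,5,6$, the values of $\psi(0)$ are $1.35$, $7$, $13.2$, and those of $\psi(n)$ are $0.7$, $2.5$, $4$. By concavity, $K_1+WK_2>0$. Together with $K_0>0$, this contradicts \eqref{key} and proves the claim.

\begin{proof}[Proof of Theorem \ref{B}]
Part I gives $S\ge2n$. If $S=2n$, it also gives $\delta\equiv0$, so each principal curvature belongs to $\{-\sqrt3,0,\sqrt3\}$ at every point. By continuity the principal curvatures are constant. Since $\tr h=0$ and $S=2n$, each of the three values has multiplicity $n/3$. By Cartan's classification of hypersurfaces with three distinct constant principal curvatures \cite{Ca}, we have $n\in\{6,12,24\}$ and $X(M)$ is Cartan's minimal hypersurface. Conversely, these hypersurfaces satisfy \eqref{ric} and have $S=2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $S\le n$, then $X(M)$ is an equator or a Clifford hypersurface $C_k$ by \cite{S,CDK,L}. The squares of the principal curvatures of $C_k$ are $\frac{n-k}k$ and $\frac k{n-k}$, so \eqref{ric} holds exactly when $\frac n4\le k\le\frac{3n}4$. If $S>n$, then Part II and Theorem \ref{B} give $S=2n$. Hence $n=6$ and $X(M)$ is Cartan's minimal hypersurface.
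\end{proof}

\end{document}
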